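# Kolmogorov's uniform limit theorem for random variables with a sparse dependency graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sum of random variables that have a dependency graph of maximal degree $D$ and are each nonzero with probability at most $p$. We show that the sum is within Kolmogorov distance $(D+2)^Cp$ of a compound Poisson law if the summands are nonnegative, or if they are local functions of independent variables. The bound depends neither on the number of summands nor on their laws, and its order in $p$ is optimal. For arbitrary summands we obtain the same order in $p$ when their number is polynomial in $1/p$. For local functions of independent variables we also allow summands that are typically small rather than zero, which shows that all limit laws of such sums are infinitely divisible. No moment or variance assumption is needed.

## 1 Introduction

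Let $(Y_k)_{k\in V}$ be real random variables indexed by a set of cardinality $N$, and let $S=\sum_kY_k$. We ask how close $S$ is to an infinitely divisible law when
$$\mathbb P(|Y_k|>\tau)\le p\qquad\text{for every }k\in V,\tag{1.1}$$
where $\tau\ge0$ and $p\in(0,1]$. Errors are measured in the Kolmogorov distance $d_{\rm Kol}$, the supremum distance between distribution functions, or in the Lévy distance $d_{\rm L}$. The letters $C,c$ denote positive absolute constants that may change from line to line.

For independent summands, Khinchin's theorem says that only infinitely divisible limits can arise as $p,\tau\to0$. This is the general form of the normal, Poisson and stable limit theorems. Kolmogorov [Kol56] discovered that the error can be bounded in terms of $p$ and $\tau$ alone. His rate $p^{1/5}$ was improved to $p^{1/3}$ (see [LeC65]), and the final result is due to Zaitsev and Arak.

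**Theorem 1.1** ([Zai83], [ZA83]). *If the $Y_k$ are independent and satisfy (1.1), there is an infinitely divisible law $Q$ with $d_{\rm L}(S,Q)\le C(p+\tau(1+|\log\tau|))$. If $\tau=0$, there is a compound Poisson law $Q$ with $d_{\rm Kol}(S,Q)\le Cp$.*

**Dependency graph.** A graph $G$ on $V$ is a *dependency graph* of the family if $(Y_k)_{k\in A}$ and $(Y_k)_{k\in B}$ are independent whenever $A,B$ are disjoint and not joined by an edge. Its maximal degree is denoted by $D$. We write $\Gamma^r(A)$ for the set of vertices within distance $r$ of $A$, with $\Gamma=\Gamma^1$. The graph $G^r$ joins vertices at distance at most $r$.

**Definition 1.2.** The family is a *block factor* over $G$ if there are independent variables $(\zeta_k)_{k\in V}$ such that each $Y_k$ is a measurable function of $(\zeta_j)_{j\in\Gamma(k)}$.

A block factor has the dependency graph $G^2$. Most dependency graphs in applications arise as follows: $Y_k$ is a function of a subset $I_k$ of some independent variables, and $j,k$ are joined when $I_j\cap I_k\ne\emptyset$. Such a family is a block factor over this graph. Indeed, order $V$ and let $\zeta_k$ collect the variables of $I_k$ not used by an earlier vertex.

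Normal approximation is now well understood in this setting. Janisch and Lehéricy [JL24] proved Berry–Esseen-type bounds and conjectured that the classical bound holds with $N/(D+1)$ in place of $N$. Janisch [Jan26] proved their conjecture. The underlying heuristic is that a sum with a sparse dependency graph behaves like a sum of independent terms. If so, Theorem 1.1 should survive as well.

**Conjecture 1.3.** *If (1.1) holds with $\tau=0$ and the family has a dependency graph of maximal degree $D$, then $d_{\rm Kol}(S,Q)\le(D+2)^Cp$ for some compound Poisson law $Q$.*

We prove this for nonnegative summands and for block factors. For all other families we prove it up to a term that is negligible when $N$ is polynomial in $1/p$, with an exponent of $D+2$ that depends on the degree of the polynomial. The results are stated in Section 2 and compared with earlier work in Section 3. Section 4 discusses optimality, Section 5 gives applications, and Section 6 contains the proofs.

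## 2 Main results

For a finite measure $\mu$, let $\mathrm{CP}(\mu)$ be the law with Fourier transform $\exp\int(e^{itx}-1)\mu(dx)$. Nonzero summands may occur in clumps, so we first regroup them.

**Definition 2.1.** Order $V$. Call $k$ *active* if $Y_k\ne0$, and call a connected component of the active vertices a *cluster*. A *center* of a cluster $K$ is a vertex $k\in K$ with $K\subset\Gamma(k)$. The *merged family* $Y'$ is obtained as follows. On each cluster that has a center, put the sum of the cluster at its first center and $0$ at its other vertices. Leave all other values unchanged.

Merging preserves $S$, and $Y'_k\neq0$ implies $Y_k\ne0$. Since $Y'_k$ is determined by the values on $\Gamma^3(k)$, the merged family has the dependency graph $G^7$. Set $Y^{(0)}=Y$, let $Y^{(r+1)}$ be obtained by merging $Y^{(r)}$ with respect to $G^{7^r}$, and put
$$Q_r=\mathrm{CP}\Big(\sum_k\mathbb P\big(Y^{(r)}_k\in\cdot\,\big)\Big).$$

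**Theorem 2.2.** *Let the $Y_k$ be nonnegative, have a dependency graph of maximal degree $D$, and satisfy $\mathbb P(Y_k\ne0)\le p$. Then*
$$d_{\rm Kol}(S,Q_3)\le(D+2)^C\,p .$$

**Theorem 2.3.** *Let the $Y_k$ be real, have a dependency graph of maximal degree $D$, and satisfy $\mathbb P(Y_k\ne0)\le p$. For every $r\ge1$ there is $C_r$, depending only on $r$, such that*
$$d_{\rm Kol}(S,Q_r)\le(D+2)^{C_r}\big(p+Np^{r+1}\big).$$

For block factors, arbitrary cancellations between the summands are allowed, and so is $\tau>0$.

**Theorem 2.4.** *Let $(Y_k)$ be a block factor over a graph of maximal degree $D$, and assume (1.1). There is an infinitely divisible law $Q$ such that, for all $z\in\mathbb R$ and $\lambda>0$,*
$$Q(-\infty,z-\lambda]-\varepsilon\le\mathbb P(S\le z)\le Q(-\infty,z+\lambda]+\varepsilon,\qquad\varepsilon=(D+2)^C\big(p+\sqrt{\tau/\lambda}\big).$$
*In particular $d_{\rm L}(S,Q)\le(D+2)^C(p+\tau^{1/3})$. If $\tau=0$, then $Q$ is compound Poisson and*
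$$d_{\rm Kol}(S,Q)\le(D+2)^C\,p .$$

## 3 Comparison to the state-of-the-art

**Stein's method.** The Chen–Stein bounds of [AGG89], applied after declumping, give errors of order $Np^2$ in typical situations. They say nothing once $Np^2\ge1$. Removing the factor $\lambda\approx Np$ is the problem of finding good Stein factors for compound Poisson laws. The general factors of Barbour, Chen and Loh [BCL92] grow like $e^\lambda$.

Better factors are known for integer jumps, either when $j\mu\{j\}$ decreases [BCL92, BX00] or under aperiodicity and moment conditions [BU98]. See [ČN22] for a survey. Theorem 2.2 removes the factor $\lambda$ for all nonnegative jump laws, whether lattice, nearly lattice or heavy-tailed.

**Fourier methods.** For $m$-dependent sequences, Heinrich [Hei82] factorizes the characteristic function into successive ratios. Čekanavičius and Vellaisamy [ČV15] use this to obtain discrete approximations under conditions on factorial moments. We use such a factorization on an arbitrary graph. To our knowledge, no bound of order $p$ that is uniform in $N$ and in the laws of the summands was known under local dependence.

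**Normal approximation.** The bounds of [CS04], [JL24] and [Jan26] require moments, and they deteriorate when $\mathbb V[S]$ is small compared with the individual variances. Theorem 2.4 has neither restriction. It does not recover their sharp rates in the Gaussian regime.

**Independent summands.** For $D=0$ and $\tau=0$ we recover Zaitsev's bound. Our proof does not use Theorem 1.1, nor Arak's triangular function method [AZ88], on which that theorem rests.

## 4 Optimality

The order in $p$ is optimal, as it is for independent summands [AZ88]. At least one factor $D+1$ is needed.

**Proposition 4.1.** *Let $n\ge2$, $D\ge0$ and $p=1/(n(D+1))$. There is a nonnegative block factor, with a dependency graph of degree $D$ and $\mathbb P(Y_k\ne0)=p$, such that $d_{\rm Kol}(S,Q)\ge c(D+1)p$ for every infinitely divisible $Q$.*

*Proof.* Take $n$ independent cliques, each carrying the indicators of $D+1$ disjoint events of probability $p$. The law $F$ of $S$ is binomial with parameters $n$ and $1/n$. Let $\delta=d_{\rm Kol}(F,Q)$, which we may assume to be small.

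Then $Q\{0\}\ge1/5$. By (6.2) below, with $a\to0$, the law $Q$ is a shift by some $b$ of $\mathrm{CP}(\mu)$, with $\mu(\mathbb R)\le C$. In particular $Q\{b\}\ge c$. If $b\ne0$, then $\mu^{*k}\{-b\}\ge c$ for some $k\le C$. Hence $\mu^{*2k}\{-2b\}\ge c$ and $Q\{-b\}\ge c$. This contradicts $Q(-\infty,0)\le\delta$, so $b=0$.

Since $Q\ge c\mu$, the measure $\mu$ gives mass at most $C\delta$ to $(-\infty,2]\setminus\{0,1,2\}$. Deleting this mass yields a law $Q'$ within $C\delta$ of $F$ that satisfies $2Q'\{0\}Q'\{2\}\ge Q'\{1\}^2$. But $F\{1\}^2-2F\{0\}F\{2\}=F\{1\}^2/n\ge c/n$. Thus $\delta\ge c/n$. ∎

**Remark 4.2.** On a cycle, let $Y_k=\eta_k-\eta_{k-1}$, where the $\eta_k$ are independent Bernoulli variables of parameter $p/2$. Then $S=0$. The two ends of a long run of ones survive any fixed number of mergings, so $d_{\rm Kol}(S,Q_r)$ does not stay small as $N\to\infty$. A term depending on $N$ is therefore necessary for the particular law $Q_r$, and Theorem 2.4 uses a different law.

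**Remark 4.3.** Conjecture 1.3 remains open for signed families that are not block factors. We have not determined the best exponent of $D$, and our rate in $\tau$ is weaker than that of Theorem 1.1.

## 5 Applications

### 5.1 The central limit problem

**Corollary 5.1.** *For each $n$, let $(Y_{n,k})_k$ be a block factor over a graph of degree at most $D$, with sum $S_n$. Assume that $\max_k\mathbb P(|Y_{n,k}|>\tau)\to0$ for every $\tau>0$. Then, for any constants $a_n$, every limit in distribution of $S_n-a_n$ is infinitely divisible.*

*Proof.* Condition (1.1) holds along sequences $p_n,\tau_n\to0$. Apply Theorem 2.4, and use that infinite divisibility is preserved by shifts and weak limits. ∎

### 5.2 Comparison with independent sums

**Corollary 5.2.** *In the setting of Theorem 2.2, let $\tilde Y_k$ be independent, with $\tilde Y_k$ distributed as $Y^{(3)}_k$. Then $d_{\rm Kol}(S,\sum_k\tilde Y_k)\le(D+2)^Cp$.*

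*Proof.* Merging with respect to the empty graph changes nothing. Hence Theorem 2.2 compares both sums with the same law $Q_3$. ∎

### 5.3 Incomplete $U$-statistics

Let $(\xi_i)$ be i.i.d. and let $f$ be any measurable kernel of order $\ell$. Let $H_n$ be a finite set of $\ell$-tuples of distinct indices, with each index occurring in at most $m$ tuples. The variables $(f(\xi_\alpha))_{\alpha\in H_n}$ form a block factor with $D\le\ell m$.

If $f(\xi_\alpha)\ne0$ with probability $p$, their sum is within $(\ell m+2)^Cp$ of a compound Poisson law, whatever the size of $H_n$. For any $f$ and any $b_n\to\infty$, every limit of $(\sum_\alpha f(\xi_\alpha)-a_n)/b_n$ is infinitely divisible.

## 6 Proof of the main results

### 6.1 Overview of the proofs

We write the Fourier transform of $S$ as $\hat Qe^\beta$. The error $\beta$ is large when $N$ is large, but it is of second order: roughly, it is a sum of terms $(e^{itx}-1)(e^{ity}-1)$, weighted by $p$ times the Lévy measure of $Q$. Each of the two factors can be absorbed by the smoothness of $Q$.

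Section 6.2 quantifies this smoothness at each scale, and Section 6.3 sums over the scales. Section 6.4 estimates $\beta$. Sections 6.5 to 6.7 regroup the summands so that the estimate is controlled by the Lévy measure of $Q$.

Several ideas have precedents. Lemma 6.1 expresses Arak's principle that a concentrated sum has structured jumps [AZ88]. Its proof uses level sets as in [Hal77] and entropy increments as in [KV83]. Lemma 6.3 is an induction of Dobrushin type (see [SS05]), organized along independent sets as in [Alo91].

Products of measures are convolutions, and $\|\alpha\|_{\rm Kol}=\sup_z|\alpha(-\infty,z]|$. The variable $Z$ is standard normal, and $\Phi_a$ is the law of $aZ$. Let $\operatorname{con}(P,a)=\sup_zP[z,z+a]$. We use two classical inequalities [Pet75, Chapter III]. For every law $P$,
$$\operatorname{con}(P,a)\le C\,\mathbb E|\hat P(Z/a)|.\tag{6.1}$$
If $P$ is infinitely divisible, with Gaussian variance $\sigma^2$ and Lévy measure $\mu$, then
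$$\operatorname{con}(P,a)\le C\Big(\frac{\sigma^2}{a^2}+\int\min(1,x^2/a^2)\,\mu(dx)\Big)^{-1/2}.\tag{6.2}$$

### 6.2 Smoothness of infinitely divisible laws

Let $Q$ be a shift of $\Phi_\sigma\,\mathrm{CP}(\mu)$, with $\mu$ finite. Put
$$\psi=-\log|\hat Q|,\qquad\gamma(a)=\mathbb E\,e^{-\psi(Z/a)},\qquad\ell(a)=\log(e/\gamma(a)).$$
The function $e^{-\psi}$ is the transform of an infinitely divisible law $\tilde Q$, whose Lévy measure is the symmetrization of $\mu$. We have $\gamma(a)=\int e^{-x^2/2a^2}\tilde Q(dx)$. Thus $\gamma$ is continuous and nondecreasing, it tends to $1$ at infinity, and by (6.2)
$$\int\min(1,x^2/a^2)\,\mu(dx)\le C\gamma(a)^{-2}.\tag{6.3}$$

Define the *energy* of a smooth probability density $u$ by
$$\mathcal E(u)=\sigma^2\|u'\|_1^2+\int\|u(\cdot-x)-u\|_1^2\,\mu(dx).$$
It decreases when $u$ is convolved with a probability measure. Let $u_{a,n}$ be the density of the convolution root $(Q\Phi_a)^{1/n}$.

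**Lemma 6.1.** *For all $a>0$ and $n\ge1$, we have $\mathcal E(u_{a,n})\le Cn\,\ell(a)^2$.*

*Proof.* We first treat $n=1$, writing $\gamma=\gamma(a)$ and $\ell=\ell(a)$.

*Step 1: most jumps lie in a small set.* Let $\pi$ have density $e^{-\psi}/\gamma$ with respect to $\Phi_{1/a}$. Since relative entropy is nonnegative, $\int\psi\,d\pi\le\ell$. Put
$$\rho(x)=\int(1-\cos tx)\,\pi(dt).$$
Then $\sqrt\rho$ is even and subadditive, and $\int\rho\,d\mu\le\ell$. The jumps with $\rho(x)>1/16$ therefore contribute at most $64\ell$ to the energy.

Let $v$ be the density of $\tilde Q\Phi_a$. Fourier inversion gives $\rho=1-v/v(0)$ and $v(0)=\gamma/(a\sqrt{2\pi})$. As $v$ is a mixture of translates of a Gaussian density, its sum over any $a$-separated set is at most $C/a$. So the compact set $B=\{\rho\le1/4\}$ is covered by $M\le C/\gamma$ intervals of length $2a$.

*Step 2: an entropy bound.* Let $\mu_0$ be the restriction of $\mu$ to $\{\rho\le1/16\}$, and let $P=\Phi_\sigma\mathrm{CP}(\mu_0)$. Let $(L_s)$ be the difference of two independent Lévy processes with law $P$ at time $1$. Since $-\log|\hat P|\le\psi$,
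$$\mathbb E\rho(y+L_s)-\rho(y)=\int\cos(ty)\big(1-|\hat P(t)|^{2s}\big)\pi(dt)\le2\ell s .$$
Hence $\rho(L_s)-2\ell s$ is a supermartingale. The first time $T_1$ at which $\rho(L_s)\ge1/16$ therefore exceeds $1/(64\ell)$ with probability at least $1/2$. By subadditivity, $L_s\in B$ for all $s\le T_1$.

Restart the process at $T_1$ and repeat. By Wald's identity, the number $K$ of stages needed to reach time $1$ has mean at most $C\ell$. Moreover $L_1$ is a sum of $K$ elements of $B$. Given $K$, the integer $\lfloor L_1/a\rfloor$ thus takes at most $(2K+2)M^K$ values. As $K$ has entropy at most $1+\log\mathbb EK$, the entropy of $\lfloor L_1/a\rfloor$ is at most $C\ell^2$.

Write $h$ for differential entropy and $I$ for mutual information. Given $\lfloor L_1/a\rfloor$, the variable $L_1$ has variance at most $a^2$. Hence
$$h(P\Phi_a)-h(\Phi_a)\le I(L_1;L_1+aZ)\le C\ell^2 .$$

*Step 3: entropy production.* Let $v_s$ be the density of $P^s\Phi_a$. The measure $\mu_0$ is finite with compact support, and $|\log v_s(y)|$ grows at most quadratically. We may therefore differentiate:
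$$\frac{d}{ds}h(v_s)=\frac{\sigma^2}2\int\frac{(v_s')^2}{v_s}+\int\mathrm{KL}\big(v_s(\cdot-x)\,\|\,v_s\big)\,\mu_0(dx).$$
By the Cauchy–Schwarz and Pinsker inequalities, this is at least half the energy of $v_s$ computed with $(\sigma,\mu_0)$. For $s\le1$, the density $u_{a,1}$ is a convolution of $v_s$ with a probability measure. Integrating over $s\in[0,1]$ and adding the contribution from Step 1 gives $\mathcal E(u_{a,1})\le C\ell^2$.

*Step 4: general $n$.* Choose an integer $k$ with $n\le k^2\le4n$. Apply the case $n=1$ to $Q^{1/k^2}$ at scale $a/k$. Its energy functional is $\mathcal E/k^2$. Since $\psi(kt)\le k^2\psi(t)$, the corresponding value of $\gamma$ is at least $\gamma(a)$. Hence $\mathcal E(u_{a,n})\le\mathcal E(u_{a,k^2})\le Ck^2\ell(a)^2$. ∎

### 6.3 From the Fourier transform to the Kolmogorov distance

Fix $T>0$. Let $\mathcal A_T$ consist of the restrictions to $[-T,T]$ of Fourier transforms of finite complex measures. The norm $\|\omega\|$ is the infimum of the total variation of a measure representing $\omega$. This is a commutative Banach algebra, in which characteristic functions have norm at most $1$.

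**Proposition 6.2.** *Let $Q$ be as in Section 6.2 and let $F$ be a law with $\hat F=\hat Qe^\beta$ on $[-T,T]$, where $\beta\in\mathcal A_T$. Suppose that, for some $\varepsilon>0$,*
$$\|\beta\,\hat u_{a,n}^2\|\le\varepsilon\big(\mathcal E(u_{a,n})+n\big)\qquad\text{whenever }n\ge1\text{ and }\gamma(a)\ge\varepsilon .$$
*Then $\|(F-Q)\kappa\|_{\rm Kol}\le C\varepsilon$ for every law $\kappa$ whose transform vanishes outside $[-T,T]$.*

*Proof.* We may assume that $\varepsilon$ is small. If $\gamma(a)\ge\varepsilon$, then on $[-T,T]$
$$(\hat F-\hat Q)\hat\Phi_a=(\hat Q\hat\Phi_a)^{1/2}\,\omega_a,\qquad\omega_a=\sum_{n\ge1}\frac{(\beta\hat u_{a,4n}^2)^n}{n!}.$$
By Lemma 6.1, the $n$-th term has norm at most $(C\varepsilon\ell(a)^2)^n$. Since $\varepsilon\ell(a)^2\le\varepsilon\log^2(e/\varepsilon)$ is small, $\|\omega_a\|\le C\varepsilon\ell(a)^2$. Put $\Delta=(F-Q)\kappa$. Then, for every finite signed measure $\alpha$,
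$$\|\Delta\Phi_a\alpha\|_{\rm Kol}\le C\varepsilon\ell(a)^2\,\|Q^{1/2}\alpha\|_{\rm Kol}.\tag{6.4}$$

Fix $a_*$ with $\gamma(a_*)\ge\varepsilon$, and let $J\ge0$ be the least integer with $2^{-J-1}\le\gamma(a_*)$. Put $a_J=a_*$. For $j<J$, choose $a_j$ with $\gamma(a_j)=2^{-j-1}$, and set $b_j^2=a_j^2-a_{j+1}^2$. Then $\ell(a_j)\le j+2$ for all $j\le J$, and
$$\Delta\Phi_{a_*}=\Delta\Phi_{a_0}+\sum_{j<J}\Delta\Phi_{a_{j+1}}(\delta_0-\Phi_{b_j}).$$
By (6.1) and the Cauchy–Schwarz inequality,
$$\|Q^{1/2}(\delta_0-\Phi_{b_j})\|_{\rm Kol}\le C\operatorname{con}(Q^{1/2},a_j)\le C2^{-j/2}.$$
So (6.4) yields
$$\|\Delta\Phi_{a_*}\|_{\rm Kol}\le C\varepsilon\sum_{j\ge0}(j+3)^22^{-j/2}\le C\varepsilon .$$

If $\gamma>\varepsilon$ everywhere, let $a_*\to0$. Otherwise take $\gamma(a_*)=\varepsilon$ and use the smoothing inequality
$$\|\Delta\|_{\rm Kol}\le2\|\Delta\Phi_{a_*}\|_{\rm Kol}+2\operatorname{con}(Q,4a_*),$$
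whose last term is at most $C\varepsilon$ by (6.1). This inequality follows from monotonicity. On one side of a near-extremal point of the distribution function of $\Delta$, that function loses at most $\operatorname{con}(Q,4a_*)$ over a length $4a_*$, and $\mathbb P(|Z|>2)<0.05$. ∎

### 6.4 Fourier transform of the sum

In $\mathcal A_T$, let $\chi(x)$ be the function $t\mapsto e^{itx}$ and let $\partial$ be the function $t\mapsto it$. The interpolation formula of M. Riesz gives $\|\partial\|\le T$. Also $\chi(x)-1=\int_0^x\partial\chi(y)\,dy$.

For a smooth probability density $u$, set
$$g(x)=\|(\chi(x)-1)\hat u\|,\qquad s=\|\partial\hat u\|.$$
These are bounded by $\|u(\cdot-x)-u\|_1$ and $\|u'\|_1$ respectively. The function $g$ is even and subadditive. Taylor's formula gives $\|(\chi(x)-1-x\partial)\hat u\|\le sTx^2/2$, so
$$g(x)\le\min(2,s|x|),\qquad\text{and}\qquad g(x)\ge s|x|/2\quad\text{if }T|x|\le1.\tag{6.5}$$

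From now on, $q\ge2$ bounds the size of the closed neighborhoods of the graph under consideration, and $A\lesssim B$ means $A\le q^CB$.

**Lemma 6.3.** *Let $(X_i)$ have a dependency graph. Put $f_i=\chi(X_i)-1$, $\chi_A=\prod_{i\in A}\chi(X_i)$ and $\phi_A=\mathbb E\chi_A$. Assume that $\mathbb E\|f_i\|\le\theta\le1/(15q^2)$ for all $i$, and let $\lambda=1+q^{-2}$. Then every $\phi_A$ is invertible, and:*

*(a) $\|\phi_{A\cup\{i\}}/\phi_A-1\|\le e^2\theta$ and $\|\phi_A/\phi_{A\cup\{i\}}\|\le\lambda$;*

*(b) $\|\mathbb E[h\chi_A]/\phi_A\|\le e^{2|I|}\,\mathbb E\|h\|$ for every bounded $\mathcal A_T$-valued function $h$ of $(X_i)_{i\in I}$.*

*Proof.* Statement (b) for $A$, with $h=f_i$, gives the first part of (a). The invertibility of $\phi_{A\cup\{i\}}$ and the second part of (a) then follow from a geometric series. By induction on $|A|$, it suffices to prove (b) assuming $\|\phi_B/\phi_A\|\le\lambda^{|A\setminus B|}$ for all $B\subset A$.

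Let $K$ be an independent set of vertices disjoint from $\Gamma(I)$. Let $W=\Gamma(I\cup K)$ and $B\subset A\setminus W$. Let $H$ be a function of $(X_i)_{i\in W}$ with $\|H\|\le\|h\|\prod_{j\in K}\|f_j\|$. We claim that
$$\|\mathbb E[H\chi_B]/\phi_A\|\le\theta^{|K|}\lambda^\Pi\,\mathbb E\|h\|,\qquad\Pi=|A\setminus B|+2|B\cap\Gamma(W)|.$$

We use induction on $|B|$. If $B\cap\Gamma(W)=\emptyset$, then $\mathbb E[H\chi_B]=\mathbb E[H]\phi_B$. By independence $\mathbb E\|H\|\le\theta^{|K|}\mathbb E\|h\|$, and the claim follows. Otherwise pick $j\in B\cap\Gamma(W)$ and write
$$H\chi_B=H\chi_{B\setminus\{j\}}+\big(Hf_j\chi_{(B\cap\Gamma(j))\setminus\{j\}}\big)\chi_{B\setminus\Gamma(j)}.$$
In the first term, $\Pi$ becomes $\Pi-1$. The second term has the same form with $K\cup\{j\}$ in place of $K$. Its value of $\Pi$ is at most $\Pi-2+q+2(q-1)^2\le\Pi-1+2q^2$. The claim follows because $1+\theta\lambda^{2q^2}\le1+e^2\theta\le\lambda$.

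For (b), take $K=\emptyset$, $H=h\chi_{A\cap\Gamma(I)}$ and $B=A\setminus\Gamma(I)$. Then $\Pi\le2q^2|I|$. ∎

**Proposition 6.4.** *Let the pairs $(U_k,J_k)_{k\in V}$ have a dependency graph, with graph distance $d$. Assume that $\mathbb EU_k=0$, $|U_k|\le\tau$, $\mathbb P(J_k\ne0)\le p$ and $\theta:=p+T\tau\le1/(120q^2)$. Put $M_k=\mathbf 1_{J_k\ne0}\sum_{i\in\Gamma(k)}U_i$ and*
$$\Psi=\tfrac12\,\mathbb V\Big[\sum_kU_k\Big]\partial^2+\sum_k\mathbb E\big[\chi(J_k+M_k)-1-M_k\partial\big].$$
*Then $\sum_k(U_k+J_k)$ has transform $e^{\Psi+\beta}$ on $[-T,T]$, where $\beta\in\mathcal A_T$ vanishes at $0$. For every $u$ we have $\|\beta\hat u^2\|\lesssim\theta\mathcal M+\mathcal I$, where*
$$\mathcal M=\sum_k\big(s^2\mathbb EU_k^2+\mathbb Eg(J_k)^2\big),$$
$$\mathcal I=\sum_{d(i,k)\le2}s^2\,\mathbb E[U_i^2;J_k\ne0]+\sum_{0<d(i,k)\le2}\mathbb E[g(J_i)^2;J_k\ne0].$$

*Proof.* List the variables $U_k,J_k$ as $X_1,\dots,X_{2N}$. Two of them are adjacent if their indices in $V$ are equal or adjacent. Set $(g_i,w_i)=(s|X_i|,T\tau)$ if $X_i$ is of type $U$, and $(g_i,w_i)=(g(X_i),2\cdot\mathbf 1_{X_i\ne0})$ if it is of type $J$. Then $\|f_i\hat u\|\le g_i$, $\|f_i\|\le w_i$ and $\mathbb Ew_i\le2\theta$, so Lemma 6.3 applies. Moreover
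$$\theta\sum_i\mathbb Eg_i^2+\sum_{0<d(i,k)\le2}\mathbb E[g_i^2w_k]+\sum_i\|\mathbb Ef_i\,\hat u\|^2\lesssim\theta\mathcal M+\mathcal I.\tag{6.6}$$
For the last sum we used $(\mathbb Eg_i)^2\le p\,\mathbb Eg_i^2$ for type $J$, and $\|\mathbb Ef_i\,\hat u\|\le sT\,\mathbb EX_i^2$ for type $U$. Call $\omega\in\mathcal A_T$ *negligible* if $\|\omega\hat u^2\|\lesssim\theta\mathcal M+\mathcal I$.

*Step 1: the ratios.* Fix $i$. Put $A=\{1,\dots,i-1\}$, $R_i=\phi_{A\cup\{i\}}/\phi_A$ and $\bar f_i=f_i-\mathbb Ef_i$. The transform of the sum is $\exp\sum_i\log R_i$.

For $B'\subset B$, telescoping gives
$$\chi_B-\chi_{B'}=\sum_{j\in B\setminus B'}f_j\chi_{B_j},\qquad B'\subset B_j\subset B\setminus\{j\}.\tag{6.7}$$
Every set $B$ below is obtained by removing at most $4q$ elements from $A$. Lemma 6.3 therefore gives $\|\mathbb E[h\chi_B]/\phi_A\|\le C\,\mathbb E\|h\|$ whenever $h$ depends on at most three variables.

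Since $\mathbb E[\bar f_i\chi_{A\setminus\Gamma(i)}]=0$, identity (6.7) gives
$$R_i-1=\mathbb Ef_i+\sum_{j\in A\cap\Gamma(i)}\mathbb E[\bar f_if_j\chi_{A_j}]/\phi_A .\tag{6.8}$$
Consequently
$$\|(R_i-1)\hat u\|\le\|\mathbb Ef_i\,\hat u\|+C\sum_{j\in A\cap\Gamma(i)}\mathbb E[(g_i+\mathbb Eg_i)w_j].$$
We also have $\|(\log R_i-R_i+1)\hat u^2\|\le\|(R_i-1)\hat u\|^2$, because $\|R_i-1\|\le1/2$. By the Cauchy–Schwarz inequality and (6.6), $\sum_i(\log R_i-R_i+1)$ is negligible.

*Step 2: decoupling the pairs.* In (6.8), put $h=\bar f_if_j$ and $A'=A\setminus\Gamma(\{i,j\})$. Since $h$ and $\chi_{A'}$ are independent,
$$\mathbb E[h\chi_{A_j}]-\mathbb E[h]\phi_A=\mathbb E[h(\chi_{A_j}-\chi_{A'})]-\mathbb E[h]\,\mathbb E[\chi_A-\chi_{A'}].$$
Expand both differences by (6.7) and multiply by $\hat u^2/\phi_A$. The norm of the result is at most
$$C\sum_{k\in\Gamma(\{i,j\})\setminus\{i,j\}}\mathbb E[(g_i+\mathbb Eg_i)g_jw_k]+Cq\theta\,\mathbb E[(g_i+\mathbb Eg_i)g_j].$$
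Using $2xy\le x^2+y^2$ and (6.6), the sum of these bounds over $i,j$ is $\lesssim\theta\mathcal M+\mathcal I$. The sum of $\mathbb Ef_i\,\mathbb Ef_j$ over all edges is also negligible by (6.6). Thus, up to negligible terms,
$$\sum_i\log R_i=\sum_i\mathbb Ef_i+\sum_{\text{edges }\{i,j\}}\mathbb E[f_if_j].$$

*Step 3: identifying the terms.* We return to indices in $V$.

Edges between two variables of type $J$ are negligible, because
$$2g(J_i)g(J_k)\le g(J_i)^2\mathbf 1_{J_k\ne0}+g(J_k)^2\mathbf 1_{J_i\ne0}.$$

By Taylor's formula, the vertices of type $U$ and the edges between them give $\frac12\mathbb V[\sum U_k]\partial^2$. After multiplication by $\hat u^2$, the error has norm $\lesssim T\tau\mathcal M$.

In the mixed edges, replace $\chi(U_i)-1$ by $U_i\partial$. Each replacement costs at most $s^2\mathbb E[U_i^2;J_k\ne0]$. Together with the vertices of type $J$, this leaves $\sum_k\mathbb E[(1+M_k\partial)(\chi(J_k)-1)]$. This differs from the second part of $\Psi$ by
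$$\sum_k\mathbb E\big[\chi(J_k)(\chi(M_k)-1-M_k\partial)\big],$$
which is negligible because $s^2\sum_k\mathbb EM_k^2\lesssim\mathcal I$. ∎

### 6.5 Effect of merging

For a family $X$ with a given dependency graph, put
$$m(X)=\sum_i\mathbb Eg(X_i)^2,\qquad\mathcal I_R(X)=\sum_{0<d(i,k)\le R}\mathbb E[g(X_i)^2;X_k\ne0].$$

**Lemma 6.5.** *Assume $\mathbb P(X_i\ne0)\le p$ for all $i$, and let $X'$ be the merged family. With distances measured in the graph of $X$, we have for every $R\ge1$*
$$m(X')\le q^2m(X),\qquad m(X)\le m(X')+\mathcal I_1(X),\qquad\mathcal I_R(X')\le q^{2R+3}p\,m(X).$$

*Proof.* The first bound follows from $g(X_i')\le\sum_{l\in\Gamma(i)}g(X_l)$. The second holds because merging does not change an isolated active vertex.

For the third, suppose that $X_i'\ne0$ and $X_k'\ne0$, with $0<d(i,k)\le R$. Let $K$ be the cluster of $i$. If $K$ has no center, then $X_i'=X_i$, and some active vertex lies at distance exactly $2$ from $i$. Otherwise $X_i'=\sum_{l\in K}X_l$ with $K\subset\Gamma(i)$. In that case $k$ belongs to another cluster, so it is adjacent to no $l\in K$. In both cases
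$$g(X_i')^2\mathbf 1_{X_k'\ne0}\le q\sum_{l\in\Gamma(i)}g(X_l)^2\sum_{v:\,2\le d(l,v)\le R+1}\mathbf 1_{X_v\ne0}.$$
Here $X_l$ and $X_v$ are independent. Take expectations and sum over $i$ and $k$. ∎

### 6.6 Proof for general dependency graphs

*Proof of Theorems 2.2 and 2.3.* Put $q=D+2$, $q_j=q^{7^j}$ and $\eta=q_r^{31}p$. We may assume $\eta\le1/4$, since the bounds are otherwise trivial. Let $m_j=m(Y^{(j)})$, and let $\mathcal I^{(j)}=\mathcal I_2(Y^{(j)})$ with distances measured in $G^{7^j}$. Lemma 6.5 with $R=14$ gives, for $j<r$,
$$\mathcal I^{(j+1)}\le\eta\,m_j,\qquad m_j\le m_{j+1}+\mathcal I^{(j)}.$$
We deduce that, for $1\le j\le r$,
$$\mathcal I^{(j)}\le2\eta\,m_j+(2\eta)^jm_0.$$
This is clear for $j=1$. If it holds for $j$, then $m_j\le2m_{j+1}+2(2\eta)^jm_0$, which gives it for $j+1$.

Apply Proposition 6.4 with $U=0$ and $J=Y^{(r)}$. Then $e^\Psi=\hat Q_r$. Also $m_r\le\mathcal E(u)$, where $\mathcal E$ is the energy associated with $Q_r$. For every $T$ and $u$ we obtain
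$$\|\beta\hat u^2\|\le q^{C_r}\big(p\,\mathcal E(u)+p^rm_0\big).\tag{6.9}$$

For Theorem 2.3, use $m_0\le4Np$. Proposition 6.2 then applies with $\varepsilon=q^{C_r}(p+Np^{r+1})$.

For Theorem 2.2, take $r=3$ and $u=u_{a,n}$, so that $s\le\sqrt n/a$. Each merging replaces at most $q_j$ nonnegative values by their sum. It therefore decreases $\sum_k\min(1,Y_k^2/a^2)$ by a factor of at most $q_j$. By (6.5) and (6.3),
$$m_0\le4n\sum_k\mathbb E\min(1,Y_k^2/a^2)\lesssim n\sum_k\mathbb E\min\big(1,(Y^{(3)}_k)^2/a^2\big)\lesssim n\,\gamma(a)^{-2}.$$
If $\gamma(a)\ge p$, this gives $p^3m_0\lesssim pn$. By (6.9), Proposition 6.2 applies with $\varepsilon=q^Cp$.

In both cases, take for $\kappa$ the Fejér law with spectrum $[-T,T]$. It converges weakly to $\delta_0$ as $T\to\infty$, while $\varepsilon$ and $Q_r$ do not depend on $T$. This proves both theorems. ∎

### 6.7 Proof for block factors

*Proof of Theorem 2.4.* Put $q=D+2$. We may assume that $p\le q^{-C}$, and we need only consider $T$ with $T\tau\le q^{-C}$, for a large $C$.

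Regard $S$ as a function of $\zeta$. Let $\zeta^{(j)}$ be obtained by resampling $\zeta_j$ independently, and put
$$\Delta_j=S(\zeta)-S(\zeta^{(j)}),\qquad\mathcal D=\sum_j\mathbb Eg(\Delta_j)^2 .$$
These quantities depend only on $S$, and not on how it is split into summands. We first construct a splitting whose terms are controlled by $\mathcal D$.

*Step 1: a reference configuration.* Order $V$, and let $\zeta'$ be an independent copy of $\zeta$. Set
$$d_j=S(\zeta_{\le j},\zeta'_{>j})-S(\zeta_{<j},\zeta'_{\ge j}),\qquad\text{so that}\qquad S=S(\zeta')+\sum_jd_j .$$
The variable $d_j$ depends only on the coordinates in $\Gamma^2(j)$, and it has the law of $\Delta_j$. Put $\bar\tau=2q\tau$ and $\bar p=32q^5p$. By (1.1), $\mathbb P(|d_j|>\bar\tau)\le2qp$.

Let $B_j$ be the event that $|Y_j(\zeta')|>\tau$ or $\mathbb P(|d_j|>\bar\tau\mid\zeta')>\bar p$. By Markov's inequality, $\mathbb P(B_j)\le1/(8q^4)$. The event $B_j$ shares coordinates with at most $q^4$ of the events $B_k$.

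We use the following form of the Lovász local lemma [HSS11]. Let bad events be determined by independent variables, and suppose each has probability at most $x(1-x)^n$ and shares variables with at most $n$ bad events. Then no bad event occurs with positive probability. Conditioning on this multiplies the probability of any event that shares variables with at most $n$ bad events by at most $(1-x)^{-n}$.

Take $n=q^4$ and $x=1/(4q^4)$. Let $\mathbb E'$ be the expectation over $\zeta'$ conditioned on no $B_j$ occurring. Putting $m_0=\sum_j\mathbb E[g(d_j)^2\mid\zeta']$, we obtain
$$\mathbb E'm_0\le2\mathcal D.\tag{6.10}$$

*Step 2: separating small and large terms.* Fix $\zeta'$ outside all the $B_j$. In Steps 2 and 3, expectations are taken with $\zeta'$ fixed. The $d_j$ have the dependency graph $G^4$.

Call $j$ *large* if $|d_j|>\bar\tau$. Let $J^0_j=d_j$ if $\Gamma^4(j)$ contains a large vertex, and $J_j^0=0$ otherwise. Put $U^0_j=d_j-J^0_j$ and $U_j=U_j^0-\mathbb EU_j^0$. Let $J$ be obtained by merging $J^0$ with respect to its dependency graph $G^{12}$. Then
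$$S=b+\sum_j(U_j+J_j),\qquad b=S(\zeta')+\sum_j\mathbb EU_j^0 .$$
Each pair $(U_j,J_j)$ is a function of $\zeta$ on $\Gamma^{42}(j)$. We have $|U_j|\le2\bar\tau$ and $\mathbb P(J_j\ne0)\le q^4\bar p$. So Proposition 6.4 applies with the graph $G^{84}$.

Let $v_i=\mathbb E[d_i^2;|d_i|\le\bar\tau]$. By (6.5), $s^2v_i\le4\,\mathbb Eg(d_i)^2$. If $U_i^0\ne0$ and $J_k\ne0$, then there is a large vertex $l$ in $\Gamma^4(k)\setminus\Gamma^4(i)$, and $d_l$ is independent of $d_i$. Since also $(\mathbb EU_i^0)^2\le v_i$, we get
$$\mathbb E[U_i^2;J_k\ne0]\lesssim p\,v_i .$$
Together with Lemma 6.5 for $J^0$, this gives $\mathcal M\lesssim m_0$ and $\mathcal I\lesssim p\,m_0$. Hence the law $F$ of $S$ satisfies
$$\log\hat F=b\partial+\Psi_{\zeta'}+\beta_{\zeta'},\qquad\|\beta_{\zeta'}\hat u^2\|\lesssim(p+T\tau)\,m_0.\tag{6.11}$$
Here $\log\hat F$ is the continuous logarithm on $[-T,T]$ that vanishes at $0$. It does not depend on $\zeta'$.

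*Step 3: comparison with the energy.* Let $U=\sum_jU_j$, with Hoeffding decomposition $U=\sum_AU_A$. Only sets $A$ contained in a ball of radius $42$ occur. Therefore
$$\sum_j\mathbb E\big(U(\zeta)-U(\zeta^{(j)})\big)^2=2\sum_A|A|\,\mathbb EU_A^2\lesssim\mathbb V[U].$$
By subadditivity,
$$g(\Delta_j)\le s\,|U(\zeta)-U(\zeta^{(j)})|+\sum_{i\in\Gamma^{42}(j)}\big(g(J_i(\zeta))+g(J_i(\zeta^{(j)}))\big).$$
Also $g(J_i)\le g(J_i+M_i)+s|M_i|$, and $s^2\sum_i\mathbb EM_i^2\lesssim\mathcal I$. Let $\mathcal E_{\zeta'}$ be the energy of the infinitely divisible law with exponent $\Psi_{\zeta'}$. Then
$$\mathcal D\lesssim s^2\,\mathbb V[U]+\sum_i\mathbb Eg(J_i+M_i)^2+\mathcal I\lesssim\mathcal E_{\zeta'}(u)+p\,m_0.\tag{6.12}$$

*Step 4: averaging.* Define $Q$ by $\log\hat Q=\mathbb E'[b\partial+\Psi_{\zeta'}]$. Its drift, Gaussian variance and Lévy measure are the averages of those for fixed $\zeta'$. So $Q$ is of the form considered in Section 6.2, it does not depend on $T$, and its energy is $\mathcal E=\mathbb E'\mathcal E_{\zeta'}$.

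By (6.10) and (6.12), $\mathbb E'm_0\lesssim\mathcal E(u)+p\,\mathbb E'm_0$. The last term can be absorbed, because $p$ is small and $m_0\le4N$. Averaging (6.11) now gives $\hat F=\hat Qe^\beta$ with
$$\|\beta\hat u^2\|\lesssim(p+T\tau)\,\mathcal E(u).$$
By Proposition 6.2, the Fejér law $\kappa$ with spectrum $[-T,T]$ satisfies
$$\|(F-Q)\kappa\|_{\rm Kol}\lesssim p+T\tau .$$
This holds trivially for the values of $T$ excluded at the start.

Since $\kappa(|x|>\lambda/2)\le C/(T\lambda)$, the inequalities of the theorem hold with error $q^C(p+T\tau)+C/(T\lambda)$. If $\tau>0$, choose $T=(\tau\lambda)^{-1/2}$. The bound on $d_{\rm L}$ follows by taking $\lambda=\tau^{1/3}$.

If $\tau=0$, then $b$, the $U_j$ and the $M_j$ all vanish, so $Q$ is compound Poisson. Letting $T\to\infty$ gives $d_{\rm Kol}(S,Q)\lesssim p$. ∎

## References

### Articles

- [AGG89] R. Arratia, L. Goldstein, L. Gordon. Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17 (1989).
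- [Alo91] N. Alon. A parallel algorithmic version of the local lemma. *Random Structures Algorithms* 2 (1991).
- [BCL92] A. D. Barbour, L. H. Y. Chen, W.-L. Loh. Compound Poisson approximation for nonnegative random variables via Stein's method. *Ann. Probab.* 20 (1992).
- [BU98] A. D. Barbour, S. Utev. Solving the Stein equation in compound Poisson approximation. *Adv. Appl. Probab.* 30 (1998).
- [BX00] A. D. Barbour, A. Xia. Estimating Stein's constants for compound Poisson approximation. *Bernoulli* 6 (2000).
- [ČN22] V. Čekanavičius, S. Y. Novak. Compound Poisson approximation. *Probab. Surv.* 19 (2022).
- [CS04] L. H. Y. Chen, Q.-M. Shao. Normal approximation under local dependence. *Ann. Probab.* 32 (2004).
- [ČV15] V. Čekanavičius, P. Vellaisamy. Discrete approximations for sums of $m$-dependent random variables. *ALEA* 12 (2015).
- [Hal77] G. Halász. Estimates for the concentration function of combinatorial number theory and probability. *Period. Math. Hungar.* 8 (1977).
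- [Hei82] L. Heinrich. A method for the derivation of limit theorems for sums of $m$-dependent random variables. *Z. Wahrsch. Verw. Gebiete* 60 (1982).
- [HSS11] B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lovász local lemma. *J. ACM* 58 (2011).
- [Jan26] M. Janisch. A truncated-moment Berry–Esseen bound for dependency graphs. arXiv:2611.36519 (2026).
- [JL24] M. Janisch, T. Lehéricy. Berry–Esseen-type estimates for random variables with a sparse dependency graph. *J. Theoret. Probab.* 37 (2024). arXiv:2212.02590.
- [Kol56] A. N. Kolmogorov. Two uniform limit theorems for sums of independent random variables. *Theory Probab. Appl.* 1 (1956).
- [KV83] V. A. Kaimanovich, A. M. Vershik. Random walks on discrete groups: boundary and entropy. *Ann. Probab.* 11 (1983).
- [LeC65] L. Le Cam. On the distribution of sums of independent random variables. In *Bernoulli, Bayes, Laplace*, Springer (1965).
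- [SS05] A. D. Scott, A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma. *J. Stat. Phys.* 118 (2005).
- [ZA83] A. Yu. Zaitsev, T. V. Arak. On the rate of convergence in Kolmogorov's second uniform limit theorem. *Theory Probab. Appl.* 28 (1983).
- [Zai83] A. Yu. Zaitsev. On the accuracy of approximation of distributions of sums of independent random variables, which are nonzero with a small probability, by means of accompanying laws. *Theory Probab. Appl.* 28 (1983).

### Books

- [AZ88] T. V. Arak, A. Yu. Zaitsev. *Uniform Limit Theorems for Sums of Independent Random Variables.* Proc. Steklov Inst. Math. 174 (1988).
- [Pet75] V. V. Petrov. *Sums of Independent Random Variables.* Springer (1975).
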